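\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title{Sharp Bernstein--Serfling and Hoeffding--Serfling inequalities\\ for sampling without replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an explicit upper bound on the log-moment-generating function of the sum of $n$ points sampled without replacement from a population of size $N$. The bound has the correct first three cumulants, and for every population and every argument it is exact up to a factor $1-2/\min(n,N-n)$. It yields a Bernstein inequality with the true variance, no additive error probability, and a range term that vanishes when $n=N/2$. It also yields Hoeffding's inequality with the correction $(N-n)/(N-1)$, as conjectured by Greene and Wellner. By a separate argument, we show that the tail bound with Serfling's smaller factor $1-n/N$ holds in general if and only if $N\geq7$. We finish with an empirical version of the Bernstein bound.
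\end{abstract}

\noindent\textit{Keywords:} Bennett; Bernstein; concentration bounds; finite population correction; sampling without replacement; Serfling.

\section{Introduction}

The mean of a sample drawn without replacement is less variable than the mean of an independent sample, by the finite population correction $(N-n)/(N-1)$. It is also less skewed, and is symmetric when half of the population is drawn. Survey sampling, auditing and randomized experiments all call for tail bounds that reflect these two facts. The martingale bounds of Serfling \cite{Ser} and of Bardenet and Maillard \cite{BM} capture the first approximately and miss the second. This paper gives bounds that capture both exactly.

\subsection*{Setting and notations}

Let $\cX=(x_1,\dots,x_N)$ be a nonconstant population of $N\geq3$ real points, with minimum $a$, maximum $b$, mean $\mu$ and variance $\sigma^2=N^{-1}\sum_i(x_i-\mu)^2$. Let $X_1,\dots,X_N$ be successive uniform draws without replacement. Fix $1\leq n\leq N-1$, and put $m=N-n$, $f=n/N$,
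\[
S_k=\sum_{t=1}^k(X_t-\mu),\qquad Z_k=\frac{S_k}{k},\qquad \Lambda(\lambda)=\log\E e^{\lambda S_n}.
\]
Two constants appear throughout:
\[
\rho=\frac{N-n}{N-1},\qquad \theta=\frac{N-2n}{N-2}.
\]
They enter through the classical formulas $\E S_n^2=n\rho\sigma^2$ and $\E S_n^3=n\rho\theta\,\E(X_1-\mu)^3$.

\subsection*{Previous work}

Hoeffding \cite{H63} proved a convex comparison with independent sampling, which gives $\Lambda(\lambda)\leq n\log\E e^{\lambda(X_1-\mu)}$. Serfling \cite{Ser} obtained
\begin{equation}\label{eq:serf}
\Pp(Z_n\geq\eps)\leq\exp\Bigl(-\frac{2n\eps^2}{\bar\rho\,(b-a)^2}\Bigr)
\end{equation}
with $\bar\rho=1-(n-1)/N$, and pointed to $1-n/N$ as the more natural factor. Bardenet and Maillard \cite{BM} lowered $\bar\rho$ to $(1-n/N)(1+1/n)$ when $n>N/2$. With these values of $\bar\rho$, their Bernstein--Serfling inequality has the following inverted form.

\begin{proposition}[\cite{BM}, Corollary 3.6]\label{prop:BM}
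With probability at least $1-2\delta$,
\[
Z_n\leq\sigma\sqrt{\frac{2\bar\rho\log(1/\delta)}{n}}+\bar\kappa\,\frac{(b-a)\log(1/\delta)}{n},
\]
where $\bar\kappa\geq4/3$ is an explicit function of $n$ and $N$.
\end{proposition}

One has $\bar\rho>\rho$ for $1<n<N-1$. The second $\delta$ pays for controlling random conditional variances. The zero-bias inequality of Goldstein and I\c{s}lak \cite{GI} has the true variance but a large range term. As specialized in \cite{GW}, it reads
\begin{equation}\label{eq:GI}
\Pp(|Z_n|>\eps)\leq2\exp\Bigl(-\frac{n\eps^2/2}{\rho\sigma^2+8\eps\max_i|x_i-\mu|}\Bigr).
\end{equation}
For populations of zeros and ones, Greene and Wellner \cite{GW} proved a Bernstein bound with the true variance and range term $\eps/3$. They also obtained the exponent with $1-n/N$ for such populations, under restrictions on the parameters and with a prefactor. They conjectured that \eqref{eq:serf} always holds with $\rho$ in place of $\bar\rho$.

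For weighted sums of exchangeable variables, Barber \cite{Bar} proved Hoeffding and Bernstein bounds with an inflation factor $1+O(\log N/N)$. Lee and Kim \cite{LK} reduced the Hoeffding factor to $1+3/(2N)+O(N^{-2})$, and asked for the best coefficient of $1/N$. Confidence sets based on sequential methods or on large deviation rates are developed in \cite{WR} and \cite{SR}.

\subsection*{Contributions and outline}

Section~\ref{sec:mgf} contains the main result, Theorem~\ref{thm:main}, which determines $\Lambda$ up to a factor $1-2/\min(n,m)$. In Section~\ref{sec:bern} we deduce a finite population version of Hoeffding's comparison,
\[
\Lambda(\lambda)\leq\frac{n\rho}{\theta^2}\log\E e^{\theta\lambda(X_1-\mu)},
\]
and then a Bernstein--Serfling inequality, Theorem~\ref{thm:bern}. In Proposition~\ref{prop:BM}, it replaces $2\delta$ by $\delta$, $\bar\rho$ by $\rho$, and $\bar\kappa$ by $|\theta|/3$. In \eqref{eq:GI}, it replaces $8$ by $|\theta|/3$. Section~\ref{sec:hoeff} proves the conjecture of Greene and Wellner, and then decides for which $N$ Serfling's factor $1-n/N$ is valid. Section~\ref{sec:emp} treats unknown variance, and Section~\ref{sec:disc} discusses what remains open.

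\subsection*{Illustration}

Take $N=10^4$, $b-a=1$ and $\sigma=0.1$. The table shows upper bounds on $10^3Z_n$ that hold with probability $0.99$. The second row uses only the range and the variance.
\begin{center}
\begin{tabular}{lccc}
\hline
 & $n=1000$ & $n=5000$ & $n=9000$\\
\hline
Proposition~\ref{prop:BM} & 17.4 & 5.4 & 1.9\\
Corollary~\ref{cor:bern} & 10.3 & 3.0 & 1.1\\
\hline
\end{tabular}
\end{center}

\section{A sharp bound on the moment-generating function}\label{sec:mgf}

We regard the desired inequality as a minimization over all populations. Second-order conditions first force a minimizer to take at most two values, and then exclude two distinct values. A reduction to two values, by a similar three-point variation, is used by Lee and Kim \cite{LK} under a constraint on the Euclidean norm. They then apply a martingale bound, which we avoid.

For $\lambda>0$, write $z_s(\lambda)=\frac s2\coth\frac{s\lambda}2$, with $z_0(\lambda)=1/\lambda$. Let $\eta\in\{0,1\}^N$ be the indicator vector of the sample. For $y\in\R^N$, let $\Pp_y$ be the law with density proportional to $\exp\sum_iy_i\eta_i$ with respect to $\Pp$. This is rejective sampling \cite{Haj}. Put $\pi_i=\E_y\eta_i$ and $\pi_{ij}=\E_y\eta_i\eta_j$. The first lemma collects two standard facts, which are valid for $N=2$ as well.

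\begin{lemma}\label{lem:tilt}
For $i\neq j$ we have $\pi_{ij}\leq\pi_i\pi_j$. If $y_i>y_j$, then
\begin{equation}\label{eq:cov}
\pi_i\pi_j-\pi_{ij}=(\pi_i-\pi_j)\,z_1(y_i-y_j)-\frac{\pi_i+\pi_j}2+\pi_i\pi_j.
\end{equation}
\end{lemma}

\begin{proof}
Let $e_k$ be the elementary symmetric polynomials of $(e^{y_l})_{l\neq i,j}$. Then $\pi_i\pi_j-\pi_{ij}$ is a positive multiple of $e_{n-1}^2-e_ne_{n-2}$, which is nonnegative by Newton's inequalities. Exchanging $i$ and $j$ gives $\pi_i-\pi_{ij}=e^{y_i-y_j}(\pi_j-\pi_{ij})$, which rearranges to \eqref{eq:cov}.
\end{proof}

Let $\mathrm{Hyp}(M,J,k)$ be the law of the number of ones in a sample of size $k$ from $J$ ones and $M-J$ zeros. It is symmetric in $J$ and $k$. For a variable $H$ with such a law, put
\[
u_H(\lambda)=\frac{\E He^{\lambda H}}{\E e^{\lambda H}}-\E H.
\]

\begin{lemma}\label{lem:apriori}
Let $H\sim\mathrm{Hyp}(M,J,k)$, with $1\leq k\leq M-1$ and $0\leq J\leq M$. For $\lambda>0$,
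\[
\frac{M\,u_H(\lambda)}{k(M-k)}\leq\min\Bigl\{1,\frac{M+2}M\tanh\frac\lambda4\Bigr\}.
\]
\end{lemma}

\begin{proof}
Call the left side $\Delta$. We may assume $\Delta>0$, so that $0<J<M$. Draw $J$ of $M$ indices, let $H$ count those among the first $k$, and tilt by $y=(\lambda,\dots,\lambda,0,\dots,0)$ with $k$ nonzero entries. If $p_1$ and $p_2$ are the inclusion probabilities in the two groups, then $\Delta=p_1-p_2\leq1$.

By negative correlation, $\Var_yH$ is at most $kp_1(1-p_1)$ and at most $(M-k)p_2(1-p_2)$. Hence
\[
\frac{M\Var_yH}{k(M-k)}\leq p_1(1-p_1)+p_2(1-p_2)\leq\frac{1-\Delta^2}2.
\]
Since $\Var_yH=-\operatorname{Cov}_y(H,J-H)$, identity \eqref{eq:cov} gives
\[
\Delta z_1(\lambda)=\frac{\Var_yH}{k(M-k)}+\frac{p_1+p_2}2-p_1p_2\leq\frac{1-\Delta^2}{2M}+\frac{1+\Delta^2}4.
\]
Put $T=\tanh(\lambda/4)$ and $s=\Delta/(1+2/M)$. As $4z_1=T+1/T$, we get $T+1/T\leq1/s+(1-4/M^2)s\leq1/s+s$. Both $s$ and $T$ lie in $(0,1)$, so $s\leq T$.
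\end{proof}

\begin{lemma}\label{lem:coth}
Let $M\geq2$ be an integer, $B=1-2/M$ and $D=z_1-z_B$. Then $D(\lambda+\lambda')<D(\lambda)+D(\lambda')$ for all $\lambda,\lambda'>0$. Moreover,
\begin{equation}\label{eq:Dlow}
MD(\lambda)>c_M\min\Bigl\{1,\frac{M+2}M\tanh\frac\lambda4\Bigr\},\qquad
c_M=\frac{M-1}{M+1}+\frac{5(M-2)^2}{4(M+1)^2(M+2)}.
\end{equation}
\end{lemma}

\begin{proof}
The partial fraction expansion of $\coth$ gives
\[
\frac{D(\lambda)}\lambda=\sum_{k\geq1}\frac{8\pi^2k^2(1-B^2)}{(\lambda^2+4\pi^2k^2)(B^2\lambda^2+4\pi^2k^2)}.
\]
This is strictly decreasing in $\lambda$, which proves the first claim.

Put $x=\lambda/2$, $T=\tanh(x/2)$, $\phi(s)=s\coth(sx)$ and
\[
\Phi(s)=\frac{\phi(1)-\phi(s)}{1-s}=\int_0^1\phi'\bigl(s+t(1-s)\bigr)\,dt,
\]
so that $MD(\lambda)=\Phi(B)$. We have $(x\coth x)'''=-(2x\cosh2x+4x-3\sinh2x)/\sinh^4x$, and the expression in parentheses has nonnegative Taylor coefficients. Thus $\phi'''\leq0$, and $\Phi$ is concave on $[0,1]$.

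The series $x=2\sum_{k\geq0}T^{2k+1}/(2k+1)$ and $\sinh x=2\sum_{k\geq0}T^{2k+1}$ show that $x>2T/(1-T^2/3)$ and $\sinh x-x\geq\frac43T^3/(1-T^2)$. Therefore
\[
\Phi(0)=\frac{1+T^2}{2T}-\frac1x>\frac{2T}3,\qquad \Phi(\tfrac12)=T,\qquad
\Phi(1)=T+\frac{\sinh x-x}{\sinh^2x}\geq T+\frac{T(1-T^2)}3.
\]
For $M=2$, \eqref{eq:Dlow} follows from $c_2=1/3$. For $M=3$, concavity gives $\Phi(1/3)>\frac89T$, while $\frac53c_3=\frac{55}{64}<\frac89$.

For $M\geq4$, concavity gives $\Phi(B)\geq h(T):=T+\frac{M-4}{3M}T(1-T^2)$. On $(0,1]$, $h$ increases and $h(T)/T$ does not. Hence $h(T)\geq h(T_0)\min\{1,T/T_0\}$ with $T_0=M/(M+2)$. Finally,
\[
h(T_0)-c_M=\frac{M^4+8M^3+96M^2+16M-208}{12(M+1)^2(M+2)^3}>0.\qedhere
\]
\end{proof}

We now define the comparison function. For $\alpha,\beta>0$, let
\[
g_{\alpha,\beta}(y)=\frac1{\alpha\beta}\log\frac{\beta e^{\alpha y}+\alpha e^{-\beta y}}{\alpha+\beta}.
\]
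Extend this by continuity to $\alpha,\beta\geq0$. For example, $g_{\alpha,0}(y)=(e^{\alpha y}-1-\alpha y)/\alpha^2$ and $g_{0,0}(y)=y^2/2$. In the rest of this section, $2\leq n\leq N-2$ and
\begin{equation}\label{eq:par}
\alpha=\frac{m-2}{N-2},\qquad\beta=\frac{n-2}{N-2},\qquad g=g_{\alpha,\beta},\qquad C=\frac{nm}{N(N-1)}.
\end{equation}
Write $M=N-2$ and $\chi=\alpha\beta$. Then $\alpha-\beta=\theta$ and $\alpha+\beta=B=1-2/M$. The function $g$ is strictly convex, $g(0)=g'(0)=0$, and
\begin{equation}\label{eq:ode}
g''=(1+\alpha g')(1-\beta g')=1+\theta g'-\chi g'^2.
\end{equation}
Also $e^{By}=(1+\alpha g'(y))/(1-\beta g'(y))$. For $y_i>y_j$, with $t_i=g'(y_i)$ and $t_j=g'(y_j)$, this gives
\begin{equation}\label{eq:gcoth}
(t_i-t_j)\,z_B(y_i-y_j)=1+\theta\,\frac{t_i+t_j}2-\chi t_it_j,
\end{equation}
an identity which is immediate when $B=0$.

\begin{proposition}\label{prop:key}
For all $y\in\R^N$,
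\[
F(y):=\log\E\exp\sum_{i=1}^Ny_i(\eta_i-f)\ \leq\ G(y):=C\sum_{i=1}^Ng(y_i).
\]
\end{proposition}

\begin{proof}
We have $F(y)\leq\sum_i\max\{(1-f)y_i,-fy_i\}$. The slopes of $Cg$ at $+\infty$ and $-\infty$ are $C/\beta>1-f$ and $-C/\alpha<-f$, possibly infinite. So $G-F$ tends to infinity at infinity and has a global minimizer $y$. It suffices to show that $y=0$.

Put $t_i=g'(y_i)$. Stationarity gives $\pi_i=f+Ct_i$, hence $\sum_it_i=0$. The matrix $A=C^{-1}\nabla^2(G-F)(y)$ is positive semidefinite. If $y$ is constant, then all $t_i$ vanish and $y=0$. We exclude the other possibilities.

\emph{Three or more values.} Note that $f(1-f)/C=1-1/N$ and $1-2f=\theta(1-2/N)$. For $y_i>y_j$, \eqref{eq:cov} gives
\begin{equation}\label{eq:Aij}
A_{ij}=(t_i-t_j)z_1(y_i-y_j)-\frac{N-1}N-\frac{N-2}N\,\theta\,\frac{t_i+t_j}2+Ct_it_j.
\end{equation}
By \eqref{eq:gcoth}, this is
\[
A_{ij}=\frac{1+\theta(t_i+t_j)}N+(C-\chi)t_it_j+(t_i-t_j)D(y_i-y_j).
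\]
By \eqref{eq:ode}, $A_{ii}=g''(y_i)-\pi_i(1-\pi_i)/C$ is given by the same formula without its last term.

Suppose $y_1<y_2<y_3$, and let $\xi=(t_3-t_2,\,t_1-t_3,\,t_2-t_1,0,\dots,0)$. Then $\sum_i\xi_i=\sum_i\xi_it_i=0$, so
\[
\xi^\top A\xi=2(t_2-t_1)(t_3-t_2)(t_3-t_1)\bigl[D(y_3-y_1)-D(y_2-y_1)-D(y_3-y_2)\bigr].
\]
This is negative by Lemma~\ref{lem:coth}, a contradiction.

\emph{Two values.} Suppose that $K$ coordinates equal $y_+$ and the others equal $y_-=y_+-\lambda$, with $\lambda>0$. Put $p=K/N$, $q=1-p$ and $\gamma=\theta(q-p)/2$. Since $\sum_it_i=0$, we have $t_+=r/p$ and $t_-=-r/q$ for some $r>0$. Let $H\sim\mathrm{Hyp}(N,K,n)$ count the sampled indices of the first kind, and let $u=u_H$. Then $u(\lambda)=NCr$ and $u'(\lambda)=\Var_yH=K(N-K)CA_{+-}$. With all functions evaluated at $\lambda$, \eqref{eq:Aij} and \eqref{eq:gcoth} become
\begin{equation}\label{eq:ric}
\frac{u'}u=Nz_1-(N-1)\frac{pq}r-(N-2)\gamma-NCr,\qquad z_B=\frac{pq}r+\gamma+\chi r.
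\end{equation}

We need one more relation, a contiguous relation for hypergeometric functions. Let $H_*\sim\mathrm{Hyp}(N-2,K-1,n-1)$. Conditioning on the sample containing exactly one of two indices of different kinds gives, for every $\lambda>0$,
\[
\frac{u}{Npq}=\pi_+-\pi_-=C(e^\lambda-1)\frac{\E e^{\lambda H_*}}{\E e^{\lambda H}}.
\]
Take the logarithmic derivative and use $\frac12+\E H_*-\E H=\gamma$. With $w=u_{H_*}(\lambda)/(N-1)$, we obtain $u'/u=z_1+\gamma+(N-1)w-NCr$. Comparison with \eqref{eq:ric} shows that $z_1=pq/r+\gamma+w$, and so
\begin{equation}\label{eq:w}
w=D(\lambda)+\chi r,\qquad \frac{u'}u=\frac{pq}r+2\gamma+Nw-NCr.
\end{equation}

Now test $A$ on the vector equal to $1-c$ on indices of the first kind and to $-c$ on the others, where $c=p+\theta r$. By \eqref{eq:ode}, $pg''(y_+)=c-\chi r^2/p$ and $qg''(y_-)=1-c-\chi r^2/q$. Hence
\[
\frac{u'}{NC}\leq c(1-c)-\chi r^2\Bigl(\frac{(1-c)^2}p+\frac{c^2}q\Bigr)\leq pq+2\gamma r-(\theta^2+\chi)r^2,
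\]
where the last step is the Cauchy--Schwarz inequality. With \eqref{eq:w}, this gives $Nw\leq(NC-\theta^2-\chi)r$.

Put $v=(1-\theta^2)/4=(n-1)(m-1)/M^2$. Then $NC-\theta^2=N^2v/(N-1)$ and $v-\chi=(1-B^2)/4=(M-1)/M^2$. The last inequality therefore reads
\[
w\leq v\omega r,\qquad\text{where }\omega=1+\frac1{N(N-1)}+\frac{v-\chi}{Nv}.
\]
So $D(\lambda)=w-\chi r\leq(w/v)(v-\chi/\omega)$. Since $\chi=(B^2-\theta^2)/4$, we have $\chi\leq B^2/4$ and $\chi/v\leq B^2$. Also $v-\chi\leq1/(N-1)$. Thus
\[
v-\frac\chi\omega\leq v-\chi+\chi(\omega-1)\leq\frac{M-1}{M^2}+\frac{5B^2}{4N(N-1)}=\frac{M+1}{M^2}\,c_M.
\]
We conclude that
\[
MD(\lambda)\leq c_M\,\frac{M\,u_{H_*}(\lambda)}{(n-1)(m-1)}.
\]
Lemma~\ref{lem:apriori}, applied to $H_*$, shows that this contradicts \eqref{eq:Dlow}.
\end{proof}

\begin{theorem}[Two-sided bound on the moment-generating function]\label{thm:main}
Let $2\leq n\leq N-2$, let $g$ be as in \eqref{eq:par}, and put
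\[
\Gamma(\lambda)=n\rho\,\min_{c\in\R}\frac1N\sum_{i=1}^Ng(\lambda x_i-c).
\]
Then, for every population and every $\lambda\in\R$,
\[
\Bigl(1-\frac2{\min(n,N-n)}\Bigr)\Gamma(\lambda)\leq\Lambda(\lambda)\leq\Gamma(\lambda).
\]
Moreover, $\Gamma(\lambda)-\Lambda(\lambda)=O(\lambda^4)$ as $\lambda\to0$.
\end{theorem}

\begin{proof}
For $y_i=\lambda x_i-c$ we have $F(y)=\Lambda(\lambda)$, whatever the value of $c$. So the upper bound is Proposition~\ref{prop:key}. The last claim follows from $g(y)=y^2/2+\theta y^3/6+O(y^4)$, the choice $c=\lambda\mu$, and the formulas for $\E S_n^2$ and $\E S_n^3$.

For the lower bound, we may assume $\min(n,m)\geq3$. Let $\xi_1,\dots,\xi_N$ be independent Bernoulli$(f)$ variables, and put
\[
\psi(y)=\log\E e^{y(\xi_1-f)}=f(1-f)\,g_{1-f,f}(y).
\]
Choose $c$ to minimize $\sum_i\psi(y_i)$. Under the law $\tilde\Pp$ tilted by $\exp\sum_iy_i\xi_i$, the $\xi_i$ are independent and their sum has mean $n$. Given $\sum_i\xi_i=n$, the untilted vector $\xi$ has the law of $\eta$, so
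\[
e^{\Lambda(\lambda)}\,\Pp\Bigl(\sum_i\xi_i=n\Bigr)=e^{\sum_i\psi(y_i)}\,\tilde\Pp\Bigl(\sum_i\xi_i=n\Bigr).
\]
Among sums of $N$ independent Bernoulli variables with integer mean $n$, the binomial gives the smallest probability to the value $n$ (Hoeffding \cite{H56}, Theorem 5). Hence $\Lambda(\lambda)\geq\sum_i\psi(y_i)$.

On $y\geq0$, the function $\ell=\beta g_{\alpha,\beta}'$ takes values in $[0,1)$ and solves $\ell'=(\beta+\alpha\ell)(1-\ell)$ with $\ell(0)=0$. It is therefore nondecreasing in $\alpha$ and in $\beta$. Since $\alpha\leq1-f$ and $\beta\leq f$, we get $\beta g\leq\psi/(1-f)$, and so $Cg\leq\frac n{n-2}\psi$ on $y\geq0$. Symmetrically, $Cg\leq\frac m{m-2}\psi$ on $y\leq0$. Summing over $i$ finishes the proof.
\end{proof}

\section{A Bernstein--Serfling inequality with the true variance}\label{sec:bern}

We return to the full range $1\leq n\leq N-1$. Let $\varphi(s)=(e^s-1-s)/s^2$, with $\varphi(0)=1/2$. This function is increasing on $\R$.

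\begin{proposition}\label{prop:red}
For all real $\lambda$ and $c$,
\begin{equation}\label{eq:red}
\Lambda(\lambda)\leq\frac{n\rho}{\theta^2}\log\E e^{\theta\lambda(X_1-\mu)}\leq n\rho\,\E\bigl[(\lambda X_1-c)^2\varphi\bigl(\theta(\lambda X_1-c)\bigr)\bigr].
\end{equation}
When $\theta=0$, the middle term is read as $n\rho\sigma^2\lambda^2/2$.
\end{proposition}

\begin{proof}
The middle term is the minimum of the right side over $c$. For $\theta\neq0$ the minimum is attained when $\E e^{\theta(\lambda X_1-c)}=1$, and for $\theta=0$ when $c=\lambda\mu$. If $n=1$ or $n=N-1$, the first inequality is an equality. Otherwise, \eqref{eq:ode} gives $(e^{-\theta y}g')'\leq e^{-\theta y}$. Integrating twice from $0$, in either direction, yields $g(y)\leq y^2\varphi(\theta y)$ for all real $y$. Now apply Theorem~\ref{thm:main}.
\end{proof}

Maximal inequalities follow at no cost. Let $P_n(\eps)$ be the larger of
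\[
\Pp\Bigl(\max_{1\leq k\leq n}\frac{S_k}{N-k}\geq\frac{n\eps}{N-n}\Bigr)\quad\text{and}\quad\Pp\Bigl(\max_{n\leq k\leq N-1}Z_k\geq\eps\Bigr).
\]
The sequence $S_k/(N-k)$ is a martingale, and $Z_k$ is a reverse martingale (\cite{Ser}; \cite{BM}, Lemma 2.1). Doob's inequality thus gives
\begin{equation}\label{eq:doob}
\Pp(Z_n\geq\eps)\leq P_n(\eps)\leq\inf_{\lambda>0}e^{\Lambda(\lambda)-\lambda n\eps}.
\end{equation}

\begin{theorem}[Bernstein--Serfling inequality]\label{thm:bern}
Let
\[
\tau=\max_i\theta(x_i-\mu)=\begin{cases}\theta\,(b-\mu)&\text{if }n\leq N/2,\\ |\theta|\,(\mu-a)&\text{if }n>N/2.\end{cases}
\]
Then $\Lambda(\lambda)\leq n\rho\sigma^2\lambda^2\varphi(\tau\lambda)$ for all $\lambda>0$. With $\zeta(s)=(1+s)\log(1+s)-s$, we have for all $\eps>0$
\[
P_n(\eps)\leq\exp\Bigl(-\frac{n\rho\sigma^2}{\tau^2}\,\zeta\Bigl(\frac{\tau\eps}{\rho\sigma^2}\Bigr)\Bigr)\leq\exp\Bigl(-\frac{n\eps^2/2}{\rho\sigma^2+\tau\eps/3}\Bigr).
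\]
When $\tau=0$, the middle term is read as the last.
\end{theorem}

\begin{proof}
Take $c=\lambda\mu$ in \eqref{eq:red} and use the monotonicity of $\varphi$. Then take $\lambda=\tau^{-1}\log(1+\tau\eps/(\rho\sigma^2))$ in \eqref{eq:doob}, or $\lambda=\eps/(\rho\sigma^2)$ if $\tau=0$. The last inequality is $\zeta(s)\geq s^2/(2+2s/3)$.
\end{proof}

\begin{remark}
When $n=N/2$, the theorem says that $S_n$ is sub-Gaussian with its true variance, whatever the range. In general, the coefficient $n\rho\sigma^2$ in the bound on $\Lambda$ cannot be lowered. Nor can $\tau\neq0$ be multiplied by a factor smaller than $(N-2)/(N-1)$. To see this, compare third-order terms for the population $(1,0,\dots,0)$ if $\theta>0$, and for its negative if $\theta<0$.
\end{remark}

\begin{corollary}\label{cor:bern}
For all $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
Z_n\leq\sigma\sqrt{\frac{2\rho\log(1/\delta)}n}+\frac{\tau\log(1/\delta)}{3n},\qquad\text{where }\tau\leq|\theta|(b-a).
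\]
\end{corollary}

\begin{proof}
Use $\varphi(s)\leq1/(2-2s/3)$ for $0\leq s<3$, and the following standard fact (\cite{BLM}, Section 2.4). If $\log\E e^{\lambda W}\leq V\lambda^2/(2-2c\lambda)$ for $0<\lambda<1/c$, then $\Pp(W>\sqrt{2V\ell}+c\ell)\leq e^{-\ell}$ for all $\ell>0$.
\end{proof}

\section{Hoeffding--Serfling inequalities and Serfling's question}\label{sec:hoeff}

We first prove the conjecture of Greene and Wellner, in maximal form.

\begin{theorem}[Hoeffding--Serfling inequality]\label{thm:hoeff}
For all $\lambda\in\R$ and $\eps>0$,
\[
\Lambda(\lambda)\leq\frac{n\rho\lambda^2(b-a)^2}8,\qquad P_n(\eps)\leq\exp\Bigl(-\frac{2n\eps^2}{\rho(b-a)^2}\Bigr).
\]
\end{theorem}

\begin{proof}
Hoeffding's lemma \cite{H63} gives $\log\E e^{s(X_1-\mu)}\leq s^2(b-a)^2/8$ for all real $s$. Insert this in \eqref{eq:red}, using $\sigma^2\leq(b-a)^2/4$ if $\theta=0$, and apply \eqref{eq:doob}.
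\end{proof}

\begin{remark}
Lee and Kim \cite{LK} show that the best inflation factor $C_N^\star$ in their weighted inequality is the supremum of $8N\log\E e^{\lambda(H-\E H)}/(n(N-n)\lambda^2)$ over $\lambda\neq0$ and $H\sim\mathrm{Hyp}(N,K,n)$. They also show that $C_N^\star\geq N/(N-1)$ for even $N$, and $C_N^\star\geq(N+1)/N$ for odd $N$. Theorem~\ref{thm:hoeff} gives $C_N^\star\leq N/(N-1)$. This determines $C_N^\star$ for even $N$, and shows that the coefficient of $1/N$ they ask for is $1$.
\end{remark}

\subsection*{The factor $1-n/N$}

For even $N$, the bound on $\Lambda$ in Theorem~\ref{thm:hoeff} is optimal, as the variance of a population split equally between $a$ and $b$ shows. A sub-Gaussian bound on $\Lambda$ therefore cannot give Serfling's factor. We work with conditional means instead. As in Kemperman \cite{Kem}, populations of zeros and ones are extremal.

\begin{theorem}[Serfling's factor]\label{thm:serf}
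If $N\geq7$, then for every population, every $1\leq n\leq N-1$ and every $\eps>0$,
\begin{equation}\label{eq:conj}
\Pp(Z_n\geq\eps)\leq\exp\Bigl(-\frac{2n\eps^2}{(1-n/N)(b-a)^2}\Bigr).
\end{equation}
For each $2\leq N\leq6$, this statement is false.
\end{theorem}

\begin{proof}
Put $\nu=nm/N$. For the counterexamples, take $n=\lfloor N/2\rfloor$, a population of $n$ ones and $m$ zeros, and $\eps=m/N$. The two sides of \eqref{eq:conj} are $1/\binom Nn$ and $e^{-2\nu}$. For $N=2,\dots,6$ the left sides are $\frac12,\frac13,\frac16,\frac1{10},\frac1{20}$. They exceed $e^{-1},e^{-4/3},e^{-2},e^{-12/5},e^{-3}$ respectively.

\emph{Reduction.} Let $N\geq7$ and rescale so that $x\in[0,1]^N$. It suffices to prove, for every family $\mathcal A$ of $n$-subsets with probability $Q>0$, that
\begin{equation}\label{eq:cvar}
\E[S_n\mathbf 1_{\mathcal A}]\leq Q\sqrt{(\nu/2)\log(1/Q)}.
\end{equation}
Indeed, \eqref{eq:conj} follows by taking $\mathcal A=\{S_n\geq n\eps\}$. For fixed $\mathcal A$, the left side is linear in $x$. So we may assume that $x$ consists of $K\geq1$ ones and $L=N-K\geq1$ zeros. Then $S_n=H-\E H$ with $H\sim\mathrm{Hyp}(N,K,n)$.

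Put $Q_h=\Pp(H\geq h)$. For $Q\in[Q_{h+1},Q_h]$, the left side of \eqref{eq:cvar} is at most $\E(H-h)_++Q(h-\E H)$. This bound is affine in $Q$, and is attained at the endpoints by $\{H\geq h+1\}$ and $\{H\geq h\}$. The right side of \eqref{eq:cvar} is concave in $Q$. So it is enough to prove, for $h$ in the support of $H$,
\begin{equation}\label{eq:goal}
2\nu r_h^2\leq\log(1/Q_h),\qquad\text{where }r_h=\nu^{-1}\E[H-\E H\mid H\geq h].
\end{equation}
The law of $H-\E H$ is unchanged when $(n,K)$ is replaced by $(K,n)$ or by $(m,L)$, and \eqref{eq:cvar} is stronger for smaller $\nu$. We may thus assume that $n$ is the smallest of $n,m,K,L$. Then $H$ has support $\{0,\dots,n\}$, $L\leq m$, and \eqref{eq:goal} is trivial for $h=0$.

Weighting the law of $H$ by $\binom Hh$, which is increasing on $\{H\geq h\}$, gives the law $h+\mathrm{Hyp}(N-h,K-h,n-h)$. Hence $\E[H\mid H\geq h]\leq h+(n-h)(K-h)/(N-h)$, which simplifies to
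\begin{equation}\label{eq:rh}
r_h\leq\frac{hL}{n(N-h)}\leq\frac{hm}{n(N-h)}\leq1.
\end{equation}

\emph{One step of the induction.} Fix $0\leq h<n$, and put
\[
r=r_h,\quad r'=r_{h+1},\quad E=\E[H-h\mid H\geq h],\quad E'=\E[H-h\mid H>h].
\]
Then $Q_h/Q_{h+1}=E'/E$ and $E'-E=\nu(r'-r)>0$. The law of $H$ is log-concave, so its mean residual life is nonincreasing, that is, $E'-1\leq E$. With $s=(r+r')/2$ and $d=(r'-r)/2$, we therefore have $0<d\leq\min\{s,1/(2\nu)\}$.

Let $\mathcal L=(E'-E)/\log(E'/E)$. If $4s\mathcal L\leq1$, then $\log(Q_h/Q_{h+1})\geq2\nu(r'^2-r^2)$, and \eqref{eq:goal} passes from $h$ to $h+1$. We now bound $E$ and $E'$.

Let $U(j)=j(m-K+j)$ and $W(j)=(K-j)(n-j)$. Then
\[
U(j+1)\Pp(H=j+1)=W(j)\Pp(H=j),\qquad U(j)-W(j)=N(j-\E H).
\]
Summation by parts gives
\begin{equation}\label{eq:stein}
N\,\E[(H-\E H)(H-h)_+]=\E[W(H)\mathbf 1_{H\geq h}]=\E[U(H)\mathbf 1_{H>h}].
\end{equation}
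Let $V$ and $V'$ be the conditional variances of $H$ given $H\geq h$ and given $H>h$. Since $U$ and $W$ are monic quadratics, \eqref{eq:stein} yields
\begin{align*}
N\nu rE+(N-1)V&=W(\E H+\nu r)\leq nm(1-r)^2/4,\\
N\nu r'E'+(N-1)V'&=U(\E H+\nu r')\leq nm(1+r')^2/4.
\end{align*}
For the two inequalities, note that at these points $W/(nm)$ and $U/(nm)$ are products of two numbers with sums $1-r$ and $1+r'$ respectively. Now $V'\geq0$. Also $V+E^2\geq EE'$ by the Cauchy--Schwarz inequality, so $V\geq E\nu(r'-r)$. Therefore
\[
E\leq\frac{(1-r)^2}{4\tilde r},\qquad E'\leq\frac{(1+r')^2}{4r'},\qquad\text{where }\tilde r=r'-\frac{2d}N.
\]

The logarithmic mean satisfies $\mathcal L\leq(E+E'+4\sqrt{EE'})/6$ \cite{Car}. Using $r'/\tilde r=1+2d/(N\tilde r)$ and $\sqrt{1+t}\leq1+t/2$, we obtain
\[
4r'\mathcal L\leq(1+d)^2-\frac{s^2}3+\frac{d}{3N\tilde r}(1-r)(3+r+4d).
\]
Since $4s(1-r)\leq2(1-r^2)\leq3(1-2/N)$, we have
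\[
s(1-r)(3+r+4d)\leq3s+4sd(1-r)\leq3s+3d(1-2/N)=3\tilde r.
\]
As $r'=s+d$, it follows that $4s\mathcal L\leq1$ whenever
\begin{equation}\label{eq:Theta}
\Theta:=s(2+d)-\frac{s^3}{3d}\leq1-\frac1N.
\end{equation}
To check this we use $\max_{s\geq0}\{cs-s^3/(3d)\}=\frac23\sqrt{c^3d}$ for $c>0$.

\emph{The case $\nu\geq2.8$.} Here $N\geq4\nu$ forces $N\geq12$, and $d<0.18$. So $\Theta\leq\frac23\sqrt{2.18^3\cdot0.18}<\frac{11}{12}$. Every step of the induction is valid.

\emph{The case $\nu<2.8$, levels below $n$.} Here $n\leq3$, or $n=4$ and $m\leq9$, or $n=5$ and $m\leq6$. If $h+1\leq n-1$, then \eqref{eq:rh} gives
\[
r'\leq\frac{(n-1)m}{n(m+1)}<0.7,
\]
so $d<0.35$. For such $d$,
\[
\Bigl(\frac1{20}+\frac{5d}4\Bigr)^2-\frac49\,d\Bigl(\frac34+d\Bigr)^3=\Bigl(\frac1{20}-\frac{5d}8\Bigr)^2+d^2\Bigl(\frac{27}{64}-d-\frac{4d^2}9\Bigr)\geq0.
\]
Taking $c=\frac34+d$, we get $\Theta\leq\frac1{20}+\frac54r'$. If $n\leq4$, then $r'\leq\frac34(1-1/N)$, which gives \eqref{eq:Theta}. If $n=5$, then $N=10$ and $r'\leq\frac23$, or $N=11$ and $r'\leq\frac{24}{35}$. Both give \eqref{eq:Theta}. So \eqref{eq:goal} holds for all $h\leq n-1$.

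\emph{The case $\nu<2.8$, level $n$.} On $[0,1)$ we have $-\log(1-t)\geq\frac{49}{20}t^2$. Indeed, the difference vanishes at $0$, and its only interior local minimum is $\log\frac72-\frac54>0$, at $t=\frac57$. Since $Q_n=\prod_{k=m+1}^N(1-L/k)$ and $r_n=L/m$, it suffices to show that
\[
\frac{Nm}n\sum_{k=m+1}^N\frac1{k^2}\geq\frac{40}{49}.
\]
Apply $\frac12(j^{-2}+k^{-2})\geq1/(jk)$ to consecutive terms and to the two extreme terms. This bounds the sum below by $n/(N(m+1))$, which is enough when $m\geq5$. The remaining pairs are $(n,m)=(3,4)$ and $(4,4)$. For both, the left side exceeds $0.82>40/49$.
\end{proof}

\section{An empirical Bernstein--Serfling inequality}\label{sec:emp}

Let $\hat\sigma_n^2$ be the variance of the list $X_1,\dots,X_n$, with normalization $1/n$. Theorem 4.3 of \cite{BM} bounds $Z_n$ in terms of $\hat\sigma_n$ with probability $1-5\delta$, using the factor $\bar\rho$ and the range constant $7/3+3/\sqrt2\approx4.45$. We follow the same plan, which goes back to Maurer and Pontil \cite{MP}, and improve all three quantities. Write $\theta^-=\max\{-\theta,0\}$ and $V_n=n^{-1}\sum_{t\leq n}(X_t-\mu)^2=\hat\sigma_n^2+Z_n^2$.

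\begin{lemma}\label{lem:var}
For all $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\sigma^2-V_n\leq\sigma(b-a)\sqrt{\frac{2\rho\log(1/\delta)}n}+\frac{\theta^-(b-a)^2\log(1/\delta)}{3n}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:red} with $c=0$ to the population $-(x_i-\mu)^2$. Since $\E(X_1-\mu)^4\leq\sigma^2(b-a)^2$, we get, for $\lambda>0$,
\[
\log\E e^{\lambda n(\sigma^2-V_n)}\leq n\rho\sigma^2(b-a)^2\lambda^2\varphi\bigl(\lambda\theta^-(b-a)^2\bigr).
\]
Conclude as in Corollary~\ref{cor:bern}.
\end{proof}

\begin{theorem}[Empirical Bernstein--Serfling inequality]\label{thm:emp}
For all $\delta\in(0,1)$, with probability at least $1-2\delta$,
\[
Z_n\leq\hat\sigma_n\sqrt{\frac{2\rho\log(1/\delta)}n}+\kappa\,\frac{(b-a)\log(1/\delta)}n,
\qquad \kappa=\rho+\sqrt{2\rho\Bigl(\rho+\frac{\theta^-}3\Bigr)}+\frac{|\theta|}3.
\]
The constant satisfies $\kappa\leq4/3+\sqrt2<2.75$.
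\end{theorem}

\begin{proof}
Rescale so that $b-a=1$, and put $\ell=\log(1/\delta)$ and $\eps=\sqrt{2\rho\ell/n}$. Corollary~\ref{cor:bern} and Theorem~\ref{thm:hoeff} give two deterministic thresholds, so we may use the smaller one. With probability at least $1-\delta$,
\[
Z_n\leq\min\Bigl\{\sigma\eps+\frac{|\theta|\ell}{3n},\ \frac\eps2\Bigr\}.
\]
Work on the intersection of this event with that of Lemma~\ref{lem:var}. If $Z_n\leq0$, there is nothing to prove. Otherwise $V_n\leq\hat\sigma_n^2+\eps^2/4$, so
\[
\Bigl(\sigma-\frac\eps2\Bigr)^2\leq\hat\sigma_n^2+\frac{\eps^2}2+\frac{\theta^-\ell}{3n},
\qquad\text{and hence}\qquad
\sigma\leq\hat\sigma_n+\frac\eps2+\sqrt{\Bigl(\rho+\frac{\theta^-}3\Bigr)\frac\ell n}.
\]
Substitute this in the first threshold. The bound on $\kappa$ follows from $\rho\leq1$, $|\theta|\leq1$, and $\rho\leq1/2$ when $\theta<0$.
\end{proof}

\begin{remark}
Remark 4.2 of \cite{BM} conjectures that $\sigma<\hat\sigma_n+(b-a)\sqrt{2\bar\rho\log(3/\delta)/n}$ with probability at least $1-\delta$. This fails for $n$ close to $N$. Take $\cX=(1,0,\dots,0)$, $N=20$, $n=19$ and $\delta=1/40$. Then $\hat\sigma_n=0$ with probability $1/20$, while $\sigma>0.21$ and the square root is below $0.17$.
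\end{remark}

\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:main} leaves little room in the Chernoff method for this problem. For any population, no bound on $\Lambda$ can improve on it by more than the factor $1-2/\min(n,N-n)$. Theorems~\ref{thm:bern} and~\ref{thm:hoeff} are its relaxations when only the variance and range, or only the range, are known. Theorem~\ref{thm:serf} shows that tail probabilities allow a further gain, beyond what the variance suggests.

Some points are not settled here. For odd $N$, the comparison of variances shows only that the constant in the bound on $\Lambda$ in Theorem~\ref{thm:hoeff} is optimal up to a factor $1-N^{-2}$. We have no maximal version of Theorem~\ref{thm:serf}. Finally, we do not claim that $\kappa$ in Theorem~\ref{thm:emp} is optimal, or that this closed-form bound dominates the confidence sets of \cite{WR,SR}.

\begin{thebibliography}{99}

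\bibitem{Bar} Barber, R.F. (2024). Hoeffding and Bernstein inequalities for weighted sums of exchangeable random variables. arXiv:2404.06457.

\bibitem{BM} Bardenet, R. and Maillard, O.-A. (2015). Concentration inequalities for sampling without replacement. \textit{Bernoulli} \textbf{21} 1361--1385.

\bibitem{BLM} Boucheron, S., Lugosi, G. and Massart, P. (2013). \textit{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford Univ. Press.

\bibitem{Car} Carlson, B.C. (1972). The logarithmic mean. \textit{Amer. Math. Monthly} \textbf{79} 615--618.

\bibitem{GI} Goldstein, L. and I\c{s}lak, \"U. (2014). Concentration inequalities via zero bias couplings. \textit{Statist. Probab. Lett.} \textbf{86} 17--23.

\bibitem{GW} Greene, E. and Wellner, J.A. (2017). Exponential bounds for the hypergeometric distribution. \textit{Bernoulli} \textbf{23} 1911--1950.

\bibitem{Haj} H\'ajek, J. (1964). Asymptotic theory of rejective sampling with varying probabilities from a finite population. \textit{Ann. Math. Statist.} \textbf{35} 1491--1523.

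\bibitem{H56} Hoeffding, W. (1956). On the distribution of the number of successes in independent trials. \textit{Ann. Math. Statist.} \textbf{27} 713--721.

\bibitem{H63} Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \textit{J. Amer. Statist. Assoc.} \textbf{58} 13--30.

\bibitem{Kem} Kemperman, J.H.B. (1973). Moment problems for sampling without replacement. \textit{Indag. Math.} \textbf{35} 149--188.

\bibitem{LK} Lee, S. and Kim, I. (2026). A sharper Hoeffding bound for weighted sums of exchangeable random variables. arXiv:2608.04900.

\bibitem{MP} Maurer, A. and Pontil, M. (2009). Empirical Bernstein bounds and sample variance penalization. In \textit{Proceedings of the 22nd Conference on Learning Theory}.

\bibitem{Ser} Serfling, R.J. (1974). Probability inequalities for the sum in sampling without replacement. \textit{Ann. Statist.} \textbf{2} 39--48.

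\bibitem{SR} Shekhar, S. and Ramdas, A. (2026). Tighter confidence intervals under without replacement sampling via empirical rate functions. arXiv:2603.14423.

\bibitem{WR} Waudby-Smith, I. and Ramdas, A. (2020). Confidence sequences for sampling without replacement. In \textit{Advances in Neural Information Processing Systems} \textbf{33}.

\end{thebibliography}
\end{document}
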